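\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\ah}{a^{\rm hom}}
\newcommand{\Rh}{\widehat R}
\DeclareMathOperator{\dist}{dist}

\title{Operator estimates and limit spectra for high-contrast media\\ with a disconnected stiff component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
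We study double-porosity operators whose stiff component is an arbitrary periodic Lipschitz set. Cooper's quasi-periodic homogenisation theorem for straight fibres is extended to this generality and strengthened to an order-sharp estimate in the operator norm. The estimate holds in the whole space and, if the stiff components are unbounded, in uniformly convex domains. It fails in some smooth star-shaped domains. We then determine the limit spectrum. In the whole space it is the union of the spectra of the quasi-periodic limit operators, and the optimal rate of convergence is $\ep^{2/3}$. In a strictly star-shaped domain every gap above an explicit threshold is filled. For fibres in one or two directions in a smooth strictly convex body, the spectra converge to a half-line.
\end{abstract}

\section{Introduction}

Time-harmonic waves in a two-phase composite of period $\ep$ are described by the spectral problem for
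\[
A_\ep u=-{\rm div}\big((a_1+\ep^2a_0)(\tfrac x\ep)\nabla u\big)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
The periodic coefficients $a_1$ and $a_0$ are supported on the stiff and the soft phase respectively. With this scaling the soft phase resonates at frequencies of order one, and the limit problem retains both scales.

The case of isolated soft inclusions in a connected stiff matrix is well understood. Convergence of the spectra was proved by Hempel and Lienau \cite{HeLi} and by Zhikov \cite{Zh1,Zh2}. Operator-norm estimates in the whole space were obtained in \cite{ChCo,CEK,CKS}. In bounded domains, Bonhomme, Duerinckx and Gloria \cite{BDG} proved corrector estimates of order $\ep^{1/2}$ for sufficiently regular data, after removing the inclusions that meet the boundary.

Cooper \cite{Co} showed that the picture changes when the stiff phase consists of disjoint cylinders parallel to the co-ordinate axes of $\RR^3$. There is then a limit operator $\Ah_\theta$ for every quasi-momentum $\theta$, and it is discontinuous in $\theta$ across planes. The main theorem of \cite{Co} is the $\theta$-quasi-periodic two-scale resolvent convergence of $A_\ep$ to $\Ah_\theta$, for each fixed $\theta$ and with no rate. That paper leaves open the question of spectral completeness: does every limit point of $\sigma(A_\ep)$ belong to $\bigcup_\theta\sigma(\Ah_\theta)$? The answer is expected there to be positive in the whole space and negative in bounded domains.

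Later work does not, to our knowledge, cover this problem. The theory of Cooper, Kamotski and Smyshlyaev \cite{CKS} does not include such directional degeneracies, as is pointed out in \cite{CoKa}. The latter paper proves an order-$\ep$ estimate in $\RR^3$ for a different model, with highly anisotropic fibres in a connected stiff matrix. For high-contrast convolution operators whose stiff phase is connected through the kernel, Cherdantsev, Piatnitski and Vel\v{c}i\'c \cite{CPV} bound the rate of spectral convergence in $\RR^d$ by $\ep^{2/3}$. They also describe the boundary spectrum for a rectangular box and $\ep=1/n$, as Allaire and Conca \cite{AlCo} did for moderate contrast, and they stress the difficulty of general domains.

In this article the stiff phase is any periodic Lipschitz set in $\RR^d$, and the coefficients are bounded measurable matrices. We prove the following.
\begin{itemize}
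\item The resolvent of $A_\ep$ is within $O(\ep)$, in the operator norm, of that of an effective problem in which each stiff component is replaced by a homogeneous string, membrane or body (Theorem \ref{t:main}). The order is sharp, and the restriction that we place on a bounded domain cannot be dropped (Proposition \ref{p:opt}).
\item The theorem of \cite{Co} holds for all these geometries and all bounded Lipschitz domains (Theorem \ref{t:qp}).
\item In $\RR^d$ spectral completeness holds, with rate $\ep^{2/3}$ (Theorem \ref{t:whole}). This exponent is optimal (Proposition \ref{p:23}).
\item In a strictly star-shaped domain the limit points of $\sigma(A_\ep)$ form a half-line together with a discrete set of eigenvalues. For smooth strictly convex domains and unbounded stiff components this set is the Hausdorff limit (Theorem \ref{t:bdd}). Completeness can fail in every geometry (Proposition \ref{p:gap}).
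\end{itemize}

The proof of the operator estimate uses no elliptic regularity. It rests on a pair of finite-range maps, between a stiff component and its effective counterpart, that do not increase the energy. Several ingredients are borrowed. Lemma \ref{l:cell} is a form of the threshold expansion of the spectral method \cite{BiSu}. The interpolation in Lemma \ref{l:transfer} is that of the partition of unity method \cite{BaMe}, and Lemma \ref{l:shrink} is in the spirit of the domain perturbation estimates of \cite{SaSc}. Castro and Zuazua \cite{CaZu} observed, for moderate contrast, that letting $\ep$ vary continuously can fill the limit spectrum. Gontier \cite{Go} showed that an incommensurate cut fills the gaps of a planar periodic Schr\"odinger operator. Both ideas enter Section \ref{s:bdd}.

\subsection*{Notations}
Throughout, $d\ge2$, $\square=(0,1)^d$, $\square^*=\RR^d/2\pi\ZZ^d$, and $\ep$ ranges over the whole interval $(0,1]$. The space $H^1_\theta$ consists of the $u\in H^1_{\rm loc}(\RR^d)$ with $u(y+z)=e^{\ii\theta\cdot z}u(y)$ for $z\in\ZZ^d$, and has the norm of $H^1(\square)$. For a symmetric matrix $a$ we write $|\xi|_a^2=a\xi\cdot\overline\xi$. Unlabelled norms are $L^2$ norms, and $C,c$ are positive constants independent of $\ep$ and $\theta$. Functions on $\Omega$ are extended by zero, so operators in $L^2(\Omega)$ also act in $L^2(\RR^d)$. We put
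\[
\Omega^{+\delta}=\{x:\dist(x,\Omega)<\delta\},\qquad \Omega^{-\delta}=\{x:\dist(x,\RR^d\setminus\Omega)>\delta\}.
\]
For sets $S_\ep\subset\RR$, $\limsup S_\ep$ and $\liminf S_\ep$ consist of those $\lambda$ for which $\dist(\lambda,S_\ep)\to0$ along some sequence $\ep\to0$, respectively along the whole family. If they coincide, their common value is the Hausdorff limit.

\section{Problem formulation and homogenisation}

{\bf Geometric assumptions.} The stiff phase $F\subset\RR^d$ is a non-empty open $\ZZ^d$-periodic set with Lipschitz boundary, and the soft phase $F_0=\RR^d\setminus\overline F$ is non-empty. The image of $F$ in $\RR^d/\ZZ^d$ has finitely many components $Y_j$, with disjoint closures. For each $j$ we fix a component $K_j$ of $F$ lying over $Y_j$ and set
\[
L_j=\{z\in\ZZ^d: K_j+z=K_j\},\qquad E_j={\rm span}\,L_j,\qquad r_j=\dim E_j .
\]
Then $K_j/L_j=Y_j$, and $K_j$ lies within bounded distance of $E_j$. The values $r_j=0,1,2,d$ correspond to inclusions, fibres, layers and a matrix. In \cite{Co}, $d=3$ and $L_j=\ZZ e_j$ for $j$ in a subset of $\{1,2,3\}$. Every component of $F$ has the form $K=K_j+z$, and we call $\Pi_K=E_j+z$ its axis. The orthogonal projections onto $E_j$ and $\Pi_K$ are denoted by $P_j$ and $P_K$.

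The matrices $a_1,a_0$ are periodic, real, symmetric and bounded. They are uniformly positive on $F$ and $F_0$ respectively, and vanish elsewhere. The operator $A_\ep$ is generated by the form
\[
\fa_\ep[u]=\int|\nabla u|^2_{(a_1+\ep^2a_0)(x/\ep)}\,{\rm d}x,\qquad u\in H^1_0(\Omega),
\]
and $R_\ep(\Omega)=(A_\ep+I)^{-1}$. The homogenised matrices are given by
\begin{equation}\label{cell}
|\xi|^2_{\ah_j}=\min_{\phi\in H^1(Y_j)}\int_{Y_j}|\xi+\nabla\phi|^2_{a_1},\qquad\xi\in\RR^d,
\end{equation}
and the minimiser with zero mean is written $N_j\cdot\xi$. The minimum vanishes precisely when $\xi\cdot y$ is $L_j$-periodic. Hence $\ah_j=P_j\ah_jP_j$ is positive definite on $E_j$.

{\bf The effective problem.} Let $\mathcal H_\ep(\Omega)$ consist of the pairs $(u,(U_K))$, with $K$ running over the components of $F$, such that
\[
u\in H^1_0(\Omega),\qquad U_K\in H^1_0(\Omega\cap\ep\Pi_K),\qquad u(x)=U_K\big(\ep P_K(\tfrac x\ep)\big)\ \text{ on }\ep K,
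\]
and the energy
\begin{equation}\label{eff}
\widehat\fa_\ep=\sum_K\frac{\ep^{d-r_j}}{|E_j/L_j|}\int_{\ep\Pi_K}|\nabla U_K|^2_{\ah_j}+\ep^2\int_\Omega|\nabla u|^2_{a_0(x/\ep)}
\end{equation}
is finite. Here $j$ is the type of $K$. If $r_j=0$, then $U_K$ is a number, equal to zero unless $\ep\Pi_K\subset\Omega$, and it contributes nothing to the sum. By Poincar\'e's inequality, $\widehat\fa_\ep+\|u\|^2$ is a Hilbert norm on $\mathcal H_\ep(\Omega)$. So for $f\in L^2(\RR^d)$ the functional $2{\rm Re}(f,u)-\|u\|^2-\widehat\fa_\ep$ has a unique maximiser, and we denote its first component by $\Rh_\ep(\Omega)f$. The operator $\Rh_\ep(\Omega)$ is a non-negative self-adjoint contraction. In the geometry of \cite{Co} it describes homogeneous strings with rigid cross-sections, coupled through the soft phase.

A bounded open set $\Omega$ is called \emph{uniformly convex along} a subspace $E$ if $\Omega=\{\Phi>0\}$, where $\Phi:\RR^d\to\RR$ is locally Lipschitz and $\Phi+|x|^2$ is concave on every translate of $E$. A $C^2$ convex domain with positive curvatures has this property for every $E$. Indeed, it is an intersection of balls $B(p,R)$ of a common radius, and one takes $\Phi=\inf_p(R^2-|x-p|^2)$.

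Our main result is as follows.

\begin{theorem}\label{t:main}
\begin{enumerate}[(a)]
\item There are $\rho_1$ and $C$, depending only on $F,a_0,a_1$, such that for every open set $\Omega\subset\RR^d$
\[
\Rh_\ep(\Omega^{-\rho_1\ep})-C\ep\,I\ \le\ R_\ep(\Omega)\ \le\ \Rh_\ep(\Omega^{+\rho_1\ep})+C\ep\,I .
\]
\item Suppose that $\Omega=\RR^d$, or that $\Omega$ is bounded and, for each $j$, either $r_j\ge1$ and $\Omega$ is uniformly convex along $E_j$, or $r_j=d$ and $\Omega$ is Lipschitz. Then
\begin{equation}\label{mainest}
\|R_\ep(\Omega)-\Rh_\ep(\Omega)\|_{L^2\to L^2}\le C\ep .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Estimate \eqref{mainest} is uniform in the right-hand side, so it treats all quasi-momenta at once. It also covers the classical double-porosity model in any bounded Lipschitz domain, with inclusions allowed to cut the boundary. For that model an $\ep$-dependent system similar to \eqref{eff} was used in the whole space in \cite{BDG}. Propositions \ref{p:23} and \ref{p:gap} show that $\Rh_\ep$ cannot in general be replaced in \eqref{mainest} by a self-adjoint operator whose spectrum is that of the limit resolvents.
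\end{remark}

\section{Proof of the homogenisation theorem}

We work in the variable $y=x/\ep$ and put $G=\Omega/\ep$. After a unitary rescaling the two energies become
\[
\ep^{-2}s[u]+b[u]\qquad\text{and}\qquad \ep^{-2}\sum_Kh[U_K]+b[u],
\]
where
\[
s[u]=\int|\nabla u|^2_{a_1},\qquad b[u]=\int|\nabla u|^2_{a_0},\qquad h[U_K]=\frac1{|E_j/L_j|}\int_{\Pi_K}|\nabla U_K|^2_{\ah_j}.
\]
For quasi-periodic functions these integrals are taken over one period. Local reflections and a periodic partition of unity give a real bounded extension operator $\Ext:H^1(F)\to H^1(\RR^d)$ that commutes with lattice translations and enlarges supports by at most $1$. It is also bounded on $\theta$-quasi-periodic functions, uniformly in $\theta$.

\subsection{Technical preliminaries}

In the first two lemmas we fix $j$ and omit it. Let $D\subset K$ be a bounded fundamental domain for $L$. Let $L^*=\{k\in E:k\cdot L\subset2\pi\ZZ\}$, and let $\mathcal B$ be the compact set of $\eta\in E$ with $|\eta|=\dist(\eta,L^*)$.

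\begin{lemma}\label{l:cell}
Let $\eta\in\mathcal B$ and $v\in H^1(Y)$. Let $v_0$ be the mean of $v$, and $s=\int_Y|(\nabla+\ii\eta)v|^2_{a_1}$. Then
\begin{align}
|\eta|^2\|v\|^2_{H^1(Y)}+\|v-v_0\|_{H^1(Y)}^2&\le Cs,\label{c1}\\
|\eta|^2_{\ah}|v_0|^2&\le(1+C|\eta|^2)s.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
If $s=0$ then $e^{\ii\eta\cdot y}v$ is constant on the connected set $K$, so $v=0$ or $\eta=0$. By compactness, $\|v\|_{H^1}^2\le C(\eta_0)s$ for $|\eta|\ge\eta_0>0$, and both claims follow for such $\eta$.

For small $\eta$ write $v=v_0(1+\ii N\cdot\eta)+w$, where $w$ has zero mean. One has
\[
(\nabla+\ii\eta)(1+\ii N\cdot\eta)=\ii\big(\eta+\nabla(N\cdot\eta)\big)-(N\cdot\eta)\eta .
\]
The two terms are purely imaginary and real respectively, so the energy of this field is at least $|\eta|^2_{\ah}$. By the Euler equation of \eqref{cell}, its $a_1$-inner product with $(\nabla+\ii\eta)w$ is $O(|\eta|^2\|w\|_{H^1})$. By Poincar\'e's inequality, the energy of $(\nabla+\ii\eta)w$ is at least $2c\|w\|^2_{H^1}$. Therefore
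\[
s\ge\big(|\eta|^2_{\ah}-C|\eta|^4\big)|v_0|^2+c\|w\|_{H^1}^2 .
\]
Since $\ah$ is positive definite on $E$, this gives \eqref{c1} and \eqref{c2}.
\end{proof}

The next result is the key to the theorem. The constant in both energy inequalities is exactly one.

\begin{lemma}\label{l:transfer}
There are real linear maps $S:H^1(K)\to H^1(E)$ and $T:H^1(E)\to H^1(K)$, which enlarge supports by at most some $\rho>0$, such that
\begin{align*}
h[Su]&\le s[u], & \|u-(Su)\circ P\|^2_{H^1(K)}&\le Cs[u],\\
s[TU]&\le h[U], & \|TU-U\circ P\|^2_{H^1(K)}&\le Ch[U].
\end{align*}
\end{lemma}

\begin{proof}
If $r=0$, let $Su$ be the mean of $u$ and let $TU=U$. Otherwise let $g_1,\dots,g_r$ be a basis of $L$. We treat $X=K$ and $X=E$ together. On $E$ the coefficient is $\ah/|E/L|$, the corrector $N$ is zero, and the homogenised matrix is again $\ah$. Thus Lemma \ref{l:cell} applies to both.

Choose a real $\varphi\in C_0^\infty(E)$ with $\sum_{z\in L}\varphi(\cdot-z)=1$. For a sequence $(t_z)_{z\in L}$ let $\partial t_z$ be the vector in the complex span of $E$ with $\partial t_z\cdot g_m=t_{z+g_m}-t_z$. Define
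\begin{gather*}
(\sigma_Xu)_z=\text{the mean of $u$ over }D+z,\qquad (Mt)_z=\frac1{4r}\sum_{m=1}^r(t_{z+g_m}+2t_z+t_{z-g_m}),\\
(\iota_Xt)(y)=\sum_{z\in L}\varphi(Py-z)\big[t_z+\partial t_z\cdot(y+N(y)-z)\big],
\end{gather*}
where $D$ is the fundamental domain of $X$. We take $S=\iota_EM^n\sigma_K$ and $T=\iota_KM^n\sigma_E$, with $n$ to be chosen. These maps have finite range and commute with translations by $L$. By the Floquet decomposition with respect to $L$, it suffices to prove the inequalities per period for functions $u=e^{\ii\eta\cdot y}v$ on $X$, with $v$ periodic, uniformly in $\eta\in\mathcal B$.

Let $s$ be the energy of such a $u$. We have $(\sigma_Xu)_z=\gamma e^{\ii\eta\cdot z}$, where $\gamma$ is the mean over $D$ of $v_0e^{\ii\eta\cdot y}+(e^{\ii\eta\cdot y}-1)(v-v_0)$. By Lemma \ref{l:cell}, $|\gamma|\le|v_0|+C|\eta|\sqrt s$, and so
\[
|\eta|^2_{\ah}|\gamma|^2\le(1+C|\eta|^2)s,\qquad|\gamma-v_0|\le C\sqrt s .
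\]
The map $M$ multiplies $e^{\ii\eta\cdot z}$ by $p(\eta)=r^{-1}\sum_m\cos^2(\eta\cdot g_m/2)$. On $\mathcal B$ one has $p\ge0$ and $c|\eta|^2\le1-p\le C|\eta|^2$.

Let $\Psi_\eta$ be the interpolant of $(e^{\ii\eta\cdot z})$ on the other space. It depends smoothly on $\eta$ in $H^1$ of bounded sets, and in these norms
\[
\Psi_\eta=1+\ii\eta\cdot(y+N)+O(|\eta|^2),\qquad\Psi_{-\eta}=\overline{\Psi_\eta}.
\]
Its energy is thus a smooth \emph{even} function of $\eta$, equal to $|\eta|^2_{\ah}+O(|\eta|^4)$. The image $p^n\gamma\Psi_\eta$ of $u$ therefore has energy at most
\[
(1-c|\eta|^2)^{2n}(1+C|\eta|^2)\,s,
\]
with $c,C$ independent of $n$. We fix $n$ so large that this is at most $s$.

Finally, $|\eta||v_0|\le C\sqrt s$. Hence both $u$ and its image differ from the constant $v_0$ by $O(\sqrt s)$, in $H^1$ of any fixed bounded set. This gives the remaining two inequalities.
\end{proof}

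By translation, $S$ and $T$ are defined for every component $K$. We take $\rho$ so large that also $|y-P_Ky|\le\rho$ on $K$. The next lemma is stated in the macroscopic variable.

\begin{lemma}\label{l:shrink}
Let $\Omega$ be bounded and as in Theorem \ref{t:main}(b), and let $\delta>0$ be small. Let $\Pi$ be a translate of $E_j$, and let the real function $U\in H^1(\Pi)$ vanish outside $\Omega^{+\delta}$. Then there is a real $U'\in H^1(\Pi)$, vanishing outside $\Omega^{-\delta}$, such that
\begin{equation}\label{shrink}
\|U-U'\|^2\le C\delta\int_\Pi\big(|\nabla U|^2_{\ah_j}-|\nabla U'|^2_{\ah_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\Omega$ is uniformly convex along $E_j$, and that $\Pi$ meets $\Omega^{+\delta}$. If $\ell$ is a Lipschitz constant for $\Phi$ near $\Omega$, then $\Omega^{+\delta}\subset\{\Phi>-\ell\delta\}$ and $\{\Phi>\ell\delta\}\subset\Omega^{-\delta}$. Let $p$ maximise $\Phi$ on $\Pi$, and put
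\[
R^2=\Phi(p)+\ell\delta,\qquad\tau=\min(1,2\ell\delta/R^2).
\]
As $\Phi(x)\le\Phi(p)-|x-p|^2$ on $\Pi$, the function $U$ vanishes outside $B(p,R)$. If $\tau<1$ and $x\in\Pi\cap\Omega^{+\delta}$, then concavity gives
\[
\Phi\big(\tau p+(1-\tau)x\big)>\tau\Phi(p)-(1-\tau)\ell\delta=\ell\delta .
\]
Set $U_t(x)=tU(p+(x-p)/t)$ for $0<t\le1$, and $U_0=0$. Then $U'=U_{1-\tau}$ vanishes outside $\Omega^{-\delta}$. The energy of $U_t$ is $t^{r_j}$ times that of $U$, so the integral in \eqref{shrink} is at least $c\tau\|\nabla U\|^2$. Also $\|\partial_tU_t\|\le\|U\|+R\|\nabla U\|\le CR\|\nabla U\|$. Hence $\|U-U'\|^2\le C\tau^2R^2\|\nabla U\|^2$, and \eqref{shrink} follows from $\tau R^2\le2\ell\delta$.

Suppose now that $r_j=d$ and $\Omega$ is Lipschitz. Patching together the inward directions of the boundary charts gives a field $X\in C_0^\infty(\RR^d;\RR^d)$ such that, for small $\delta$, the diffeomorphism $\Psi={\rm id}+\delta X$ maps $\Omega^{+\delta}$ into $\Omega^{-\delta}$. Composition with $\Psi^{-1}$ changes the energy by a factor $1+O(\delta)$, and changes $U$ by $O(\delta\|\nabla U\|)$ in $L^2$. Take $U'=(1-C_1\delta)U\circ\Psi^{-1}$ with $C_1$ large. The integral in \eqref{shrink} is then at least $c\delta\|\nabla U\|^2$, while $\|U-U'\|\le C\delta\|\nabla U\|$ by Poincar\'e's inequality.
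\end{proof}

The soft phase may be arbitrarily thin between $F$ and $\partial G$, so $\Ext$ cannot be made to respect the boundary condition. We use a truncation instead.

\begin{lemma}\label{l:glue}
Let $u\in H^1_0(G)$ and $w\in H^1(F)$ be real, with $w=0$ on $F\setminus G^{-2}$. Put $\kappa=\|w-u\|_{H^1(F)}$. Then there is a real $u'\in H^1_0(G)$ such that $u'=w$ on $F$ and
\begin{equation}\label{glue}
\|u'-u\|\le C\kappa,\qquad b[u']^{1/2}\le b[u]^{1/2}+C\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Let $e=\Ext(w-u)$. Let $0\le\zeta\le1$ be $1$-Lipschitz, equal to $1$ on $G^{-2}$ and to $0$ outside $G^{-1}$. Put
\[
v=u+\zeta e,\qquad g=|(1-\zeta)e|,\qquad u'=(v-g)_+-(v+g)_- .
\]
Since $|u'|\le|v|$ and $v\in H^1_0(G)$, we have $u'\in H^1_0(G)$. On $F\cap G^{-2}$ one has $v=w$ and $g=0$. On the rest of $F$ one has $e=-u$, so $g=|v|$ and $u'=0=w$. Finally $|u'-v|\le g$, and almost everywhere $\nabla u'$ equals $0$ or $\nabla v\pm\nabla g$. This gives \eqref{glue}.
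\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

All the operators are real and self-adjoint, so it suffices to compare their quadratic forms on real $f$ with $\|f\|=1$. With $I[u]=2(f,u)-\|u\|^2-b[u]$,
\[
(R_\ep f,f)=\max\big(I[u]-\ep^{-2}s[u]\big),\qquad(\Rh_\ep f,f)=\max\Big(I[u]-\ep^{-2}\sum_Kh[U_K]\Big).
\]
At either maximiser, $\|u\|^2$ plus the energy is at most $1$. Consequently, if $u$ is a maximiser and $u'$ satisfies \eqref{glue} with $\kappa$ bounded, then
\begin{equation}\label{I}
I[u']\ge I[u]-C\kappa .
\end{equation}
We put $\rho_1=2\rho+3$.

(a) Let $u$ be the maximiser for $R_\ep$. Set $U_K=S(u|_K)$, and $w=U_K\circ P_K$ on each $K$. By Lemma \ref{l:transfer}, $\sum h[U_K]\le s[u]$ and $\kappa=\|w-u\|_{H^1(F)}\le C\ep$. With $u'=u+\Ext(w-u)$, the pair $(u',(U_K))$ is admissible for the effective problem in $G^{+\rho_1}$. So \eqref{I} gives the upper bound.

Conversely, let $(u,(U_K))$ be the maximiser of the effective problem in $G^{-\rho_1}$, and set $w=TU_K$ on $K$. Then $s[w]\le\sum h[U_K]$, $\kappa\le C\ep$, and $u'=u+\Ext(w-u)\in H^1_0(G)$. This gives the lower bound.

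(b) For $\Omega=\RR^d$ the claim is part (a). Let $\Omega$ be bounded. We may assume that $\ep$ is small. Suppose that the functions $U_K$ vanish outside $G^{+\rho_1}$ and $\sum h[U_K]\le\ep^2$. Lemma \ref{l:shrink} with $\delta=\rho_1\ep$ gives functions $U_K'$, vanishing outside $G^{-\rho_1}$, such that
\begin{equation}\label{Delta}
\Delta:=\ep^{-2}\sum_K\big(h[U_K]-h[U_K']\big)\in[0,1],\qquad\sum_K\|U_K-U_K'\|^2_{H^1(\Pi_K)}\le C(\ep\Delta+\ep^2).
\end{equation}

If $u$ is the maximiser for $R_\ep$, we apply this to $U_K=S(u|_K)$ and put $w=U'_K\circ P_K$ on $K$. If $(u,(U_K))$ is the maximiser for $\Rh_\ep$, we apply it to $U_K$ and put $w=TU_K'$ on $K$. In both cases $w$ vanishes outside $G^{-2}$, and by Lemma \ref{l:transfer} and \eqref{Delta},
\[
\kappa=\|w-u\|_{H^1(F)}\le C\big(\ep+\sqrt{\ep\Delta}\big).
\]
Lemma \ref{l:glue} now provides a competitor for the other problem in $G$, whose stiff energy is smaller by at least $\Delta$. By \eqref{I}, the value of this competitor exceeds the maximum we started from by at least
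\[
\Delta-C\big(\ep+\sqrt{\ep\Delta}\big)\ge-C'\ep .
\]
Thus $|((R_\ep-\Rh_\ep)f,f)|\le C'\ep$. \qed

\subsection{Optimality}

We call a bounded domain \emph{strictly star-shaped} if, for some $p$, $\overline\Omega\subset p+t(\Omega-p)$ for all $t>1$.

\begin{proposition}\label{p:opt}
Let $d=3$, and let $F$ consist of the lattice translates of the cylinder $(y_2-\frac12)^2+(y_3-\frac12)^2<\frac1{16}$.
\begin{enumerate}[(a)]
\item Let $\Omega$ be a ball and let $a_0,a_1$ be scalar. Suppose that $a_1$ is not the product of a function of $y_1$ and a function of $(y_2,y_3)$. Then $\|R_\ep-\Rh_\ep\|\ge c\ep$ for small $\ep$.
\item Let $a_0,a_1$ be equal to $1$ on their phases. Then there is a smooth strictly star-shaped $\Omega$ for which $\limsup_{\ep\to0}\|R_\ep-\Rh_\ep\|>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By the cell equation, $N^{(1)}=N\cdot e_1$ is not a function of $y_1$ alone; say $\partial_2N^{(1)}\neq0$. We use \cite[Theorem 3, Lemmas 4 and 5]{Co} with $\theta=0$. They state that if $f_\ep$ two-scale converges, then on the fibres $u_\ep=R_\ep f_\ep$ two-scale converges to the fibre component $u_1(x)$ of the limit solution, and $\nabla u_\ep$ two-scale converges to $\partial_1u_1(x)\,(e_1+\nabla N^{(1)}(y))$.

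Choose the data so that $u_1\ne0$. Then $\partial_1u_1\neq0$, by the boundary condition. On the fibres $\partial_2\Rh_\ep f_\ep=0$. So for suitable $\phi\in C_0^\infty(\Omega)$ and smooth periodic $\psi$ supported in $F$, the integral
\[
\int\partial_2(R_\ep f_\ep-\Rh_\ep f_\ep)\,\phi(x)\psi(\tfrac x\ep)\,{\rm d}x
\]
has a non-zero limit. Integration by parts bounds it by $C\ep^{-1}\|R_\ep f_\ep-\Rh_\ep f_\ep\|$.

(b) Let $x^0=(0,\frac12,\frac34)$ and $\ep=1/(4n+1)$. Take $\Omega$ that coincides near $x^0$ with the region below the paraboloid $x_3-x_3^0=x_1^2+(x_2-x_2^0)^2$. Move the origin of $y$ to $x^0/\ep$. Within distance $c/\ep$ of the origin, $G=\{y_3<\ep(y_1^2+y_2^2)\}$, and the fibre $K=\{y_2^2+(y_3+\frac14)^2<\frac1{16}\}$ touches $\partial G$ at $0$. Put $g=y_2^2+\ep y_1^2$, and let $f$ be the indicator of $K\cap\{|y_1|<t/\ep\}$, with $t$ small and fixed. Then $\|f\|^2=ct/\ep$.

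In the effective problem, integration along vertical segments gives $b[u]\ge c\int|U_K(y_1)|^2g^{-1}{\rm d}y_1{\rm d}y_2$, the integral being taken near the origin. Since $U_K$ is continuous, this forces $U_K(0)=0$. Thus $|U_K(y_1)|^2\le C|y_1|h[U_K]$, and $(\Rh_\ep f,f)\le Ct^3/\ep$.

For the original problem, let $\phi$ be the product of the following four cut-off functions:
\begin{itemize}
\item a fixed function of $\ep y_1$, with small support and equal to $1$ near $0$;
\item a fixed function of $(y_2,y_3)$, equal to $1$ on $K$ and supported in the cell containing its cross-section;
\item a function equal to $0$ for $|y|<\ep^2$ and to $1$ for $|y|>2\ep^2$, with gradient $O(\ep^{-2})$;
\item the function equal to $1$ for $y_3\le-y_2^2$, to $0$ for $y_3\ge\ep y_1^2$, and affine in $y_3$ in between.
\end{itemize}
The last factor equals $1$ on $K$, and its gradient is $O(1/g)$ on a layer of thickness $g$. It contributes $C\int g^{-1}{\rm d}y_1{\rm d}y_2=O(\ep^{-1/2}|\log\ep|)$ to $b[\phi]$, because the third factor removes the region $|(y_1,y_2)|<\ep^2/2$. Hence $\phi\in H^1_0(G)$ and $\ep^{-2}s[\phi]+b[\phi]+\|\phi\|^2\le C/\ep$. As $(f,\phi)\ge ct/\ep$, we obtain $(R_\ep f,f)\ge ct^2/\ep$. Therefore $\|R_\ep-\Rh_\ep\|\ge ct-Ct^2$, which is positive for small $t$.
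\end{proof}

\section{Quasi-periodic two-scale limit operators}

From now on $\Omega$ is $\RR^d$ or a bounded Lipschitz domain. For $\theta\in\square^*$ let $\eta_j(\theta)$ be a shortest vector in $E_j$ with $e^{\ii\eta_j\cdot z}=e^{\ii\theta\cdot z}$ for all $z\in L_j$. Put
\[
J_\theta=\{j:\eta_j(\theta)=0\},\qquad V_\theta=\{v\in H^1_\theta:\nabla v=0\text{ in }F\}.
\]
Each $v\in V_\theta$ takes a constant value $v_j$ on $K_j$, and $v_j=0$ unless $j\in J_\theta$. Let $\U_\theta$ consist of the $U\in L^2(\RR^d;V_\theta)$ that vanish for $x\notin\Omega$ and satisfy $P_j\nabla U_j\in L^2(\RR^d)$ for every $j$. The closed form
\[
Q_\theta[U]=\sum_j\int_{\RR^d}|\nabla U_j|^2_{\ah_j}\,{\rm d}x+\int_{\RR^d}b[U(x,\cdot)]\,{\rm d}x
\]
generates an operator $\Ah_\theta$ in the closure of $\U_\theta$ in $L^2(\RR^d\times\square)$. Let $\mathcal P_\theta$ be the orthogonal projection onto this closure. For cylinders these are the operators of \cite{Co}.

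Following \cite{Co}, a bounded family $u_\ep$ is said to converge $\theta$-quasi-periodically to $U$ if
\[
\int u_\ep(x)\overline{\phi(x)\psi(\tfrac x\ep)}\,{\rm d}x\to\int\!\!\int_\square U(x,y)\overline{\phi(x)\psi(y)}\,{\rm d}y\,{\rm d}x
\]
for all $\phi\in C_0^\infty(\RR^d)$ and all smooth $\psi\in H^1_\theta$. Equivalently, the isometric unfoldings
\begin{equation}\label{unf}
u_\ep^\sharp(x,y)=e^{-\ii\theta\cdot z}u_\ep(\ep(z+y)),\qquad x\in\ep(z+\square),\ y\in\square,\ z\in\ZZ^d,
\end{equation}
converge weakly to $U$ in $L^2(\RR^d\times\square)$.

\begin{theorem}\label{t:qp}
If $f_\ep$ converges $\theta$-quasi-periodically to $f$, then $R_\ep f_\ep$ converges $\theta$-quasi-periodically to $(\Ah_\theta+I)^{-1}\mathcal P_\theta f$. Moreover, $\sigma(\Ah_\theta)\subset\liminf\sigma(A_\ep)$.
\end{theorem}

We shall repeatedly use Mosco's theorem \cite{Mo}. Let $q_n,q$ be closed non-negative forms in a Hilbert space, set equal to $+\infty$ outside their domains. Suppose that $q[u]\le\liminf q_n[u_n]$ whenever $u_n\rightharpoonup u$, and that each $u$ in a core of $q$ is a strong limit of some $u_n$ with $q_n[u_n]\to q[u]$. Then the resolvents, extended by zero to the orthogonal complements of the domains, converge strongly. In particular, each point of the spectrum of $q$ is a limit of points of the spectra of $q_n$.

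For later use we prove the lower bound with a moving quasi-momentum. The Bloch transform
\[
\widetilde u(\theta,y)=\ep^d\sum_{z\in\ZZ^d}u(\ep(y+z))e^{-\ii\theta\cdot z}
\]
satisfies
\begin{equation}\label{planch}
\|u\|^2=\frac1{(2\pi\ep)^{d}}\int_{\square^*}\|\widetilde u(\theta)\|_{L^2(\square)}^2{\rm d}\theta,\qquad
\fa_\ep[u]=\frac1{(2\pi\ep)^{d}}\int_{\square^*}(\ep^{-2}s+b)[\widetilde u(\theta)]\,{\rm d}\theta .
\end{equation}

\begin{lemma}\label{l:liminf}
Let $\theta_\ep=\theta+\ep\zeta_\ep$ with $\ep\zeta_\ep\to0$, and let $J\subset J_\theta$. Suppose that $P_j\zeta_\ep=0$ for $j\in J$, and $|P_j\zeta_\ep|\to\infty$ for $j\in J_\theta\setminus J$. Let $\|u_\ep\|^2+\fa_\ep[u_\ep]$ be bounded, and let the unfoldings \eqref{unf}, formed with $\theta_\ep$, converge weakly to $U$. Then $U\in L^2(\RR^d;V_\theta)$, $U_j=0$ for $j\notin J$, and
\[
Q_\theta[U]\le\liminf\fa_\ep[u_\ep].
\]
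If the $u_\ep$ are supported in a fixed ball, then $W_\ep(\xi,y)=\widetilde u_\ep(\theta_\ep+\ep\xi,y)$ converges strongly in $L^2(B(0,R)\times\square)$, for every $R$, to the Fourier transform $W$ of $U$ in $x$.
\end{lemma}

\begin{proof}
For bounded $\xi$, the Fourier transform of $u_\ep^\sharp$ in $x$ equals $(1+O(\ep))W_\ep$. By \eqref{planch}, $W_\ep$ is bounded in $L^2(B(0,R);H^1(\square))$. So it converges weakly in this space to $W$. Passing to the limit in the boundary conditions and in $\int s[W_\ep]\,{\rm d}\xi\le C\ep^2$, we find $W(\xi,\cdot)\in V_\theta$.

We apply Lemma \ref{l:cell} on $K_j$, with $\eta=\eta_j(\theta_\ep+\ep\xi)$ and $v=e^{-\ii\eta\cdot y}W_\ep(\xi,\cdot)$. If $j\notin J$, then $|\eta|/\ep\to\infty$ uniformly for $|\xi|<R$, and \eqref{c1} gives $W_j=0$. If $j\in J$, then $\eta=\ep P_j\xi$ for small $\ep$, and the mean $v_0$ converges weakly to $W_j$ in $L^2(B(0,R))$. By \eqref{c2}, \eqref{planch} and weak lower semicontinuity,
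\[
\frac1{(2\pi)^d}\int_{|\xi|<R}\Big(\sum_j|\xi|^2_{\ah_j}|W_j|^2+b[W]\Big){\rm d}\xi\le\liminf\fa_\ep[u_\ep].
\]
Now let $R\to\infty$. If the supports are bounded, then $\nabla_\xi W_\ep$ is bounded in $L^2(B(0,R)\times\square)$ as well, and Rellich's theorem gives strong convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qp}]
We verify Mosco's conditions for the unfolded forms. The first is Lemma \ref{l:liminf} with $\zeta_\ep=0$; the limit clearly vanishes for $x\notin\overline\Omega$.

Finite sums $U=\sum_m\phi_m(x)v_m(y)$, with $\phi_m\in C_0^\infty(\Omega)$ and $v_m\in V_\theta$, form a core of $Q_\theta$. This follows by a partition of unity, translation into $\Omega$ and mollification, all in the variable $x$. For $j\in J_\theta$, let $N_j^\theta$ be the extension by $\Ext$ of the function equal to $e^{\ii\theta\cdot z}N_j$ on $K_j+z$ and to $0$ on the rest of $F$. Put
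\begin{equation}\label{rec}
u_\ep(x)=U(x,\tfrac x\ep)+\ep\sum_{j\in J_\theta}N_j^\theta(\tfrac x\ep)\cdot\nabla U_j(x).
\end{equation}
Up to errors of order $\ep$ in $L^2$, one has $\nabla u_\ep=e^{\ii\theta\cdot z}\big(\nabla U_j+\nabla_y(N_j\cdot\nabla U_j)\big)$ on $\ep(K_j+z)$, and $\ep\nabla u_\ep=\nabla_yU$ on $\ep F_0$. Averaging the periodic factors and using \eqref{cell}, we get $\fa_\ep[u_\ep]\to Q_\theta[U]$. Also $u_\ep^\sharp\to U$ strongly.

The unfolded resolvents therefore converge strongly, which gives the spectral inclusion. Being self-adjoint, they also map weakly convergent families to weakly convergent families, with the stated limit.
\end{proof}

\section{Limit spectrum}

\subsection{The whole space}

Let $\Omega=\RR^d$. Let $\lambda_n^\ep(\theta)$ be the eigenvalues of $\ep^{-2}s+b$ on $H^1_\theta$, in increasing order. The range of $\lambda_n^\ep$ is an interval $[\alpha_n^\ep,\beta_n^\ep]$, and $\sigma(A_\ep)$ is the union of these bands. Let $\ell_n(\theta)$ be the eigenvalues of $b$ on $V_\theta$, and put
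\[
\alpha_n=\inf_\theta\ell_n(\theta),\qquad\beta_n=\sup_\theta\ell_n(\theta).
\]
Comparison with a Dirichlet problem on a ball in $F_0$, and with a Neumann problem on $\square$, shows that $\beta_n<\infty$ and $\inf_\ep\alpha_n^\ep\to\infty$.

\begin{theorem}\label{t:whole}
One has $\bigcup_\theta\sigma(\Ah_\theta)=\bigcup_n[\alpha_n,\beta_n]$, and
\[
0\le\alpha_n-\alpha_n^\ep\le C_n\ep^{2/3},\qquad0\le\beta_n-\beta_n^\ep\le C_n\ep^{2/3}.
\]
In particular, $\bigcup_\theta\sigma(\Ah_\theta)$ is the Hausdorff limit of $\sigma(A_\ep)$.
\end{theorem}

\begin{lemma}\label{l:eig}
Suppose that $|\theta-\theta'|\le\delta$, and that $|\eta_j(\theta)|\ge\delta'$ for all $j\notin J_{\theta'}$, where $0<\delta'\le1$. Then
\[
\lambda_n^\ep(\theta)\ge\ell_n(\theta')-C_n\big(\delta+(\ep/\delta')^2\big).
\]
\end{lemma}

\begin{proof}
We may assume that $\delta+\ep/\delta'$ is small. Let $u$ be a unit vector in the span of the first $n$ eigenfunctions at $\theta$. Then $\|u\|_{H^1}\le C_n$ and $s=s[u]\le C_n\ep^2$. Put $u'=e^{\ii(\theta'-\theta)\cdot y}u$. Consider the $\theta'$-quasi-periodic function on $F$ that equals, on $K_j$, the function $u'$ minus its mean if $j\in J_{\theta'}$, and $u'$ itself otherwise. Let $e$ be its extension by $\Ext$. Poincar\'e's inequality and \eqref{c1} give $\|e\|_{H^1}\le C_n(\delta+\sqrt s/\delta')$, which is small.

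The map $u\mapsto v=u'-e\in V_{\theta'}$ is thus linear and injective, and
\[
\frac{b[v]}{\|v\|^2}\le\lambda_n^\ep(\theta)-\ep^{-2}s+C_n\Big(\delta+\frac{\sqrt s}{\delta'}\Big)\le\lambda_n^\ep(\theta)+C_n'\Big(\delta+\frac{\ep^2}{\delta'^2}\Big).
\]
The min-max principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:whole}]
Since $s=0$ on $V_\theta$, we have $\lambda_n^\ep\le\ell_n$. This gives the two left-hand inequalities. Let $\delta=\ep^{2/3}$.

Given $\theta$, let $J=\{j:|\eta_j(\theta)|<\delta\}$. For $z$ in a fixed basis of the lattice $\sum_{j\in J}L_j$, the number $\theta\cdot z$ is within $C\delta$ of $2\pi\ZZ$. So there is $\theta'$ with $|\theta-\theta'|\le C\delta$ and $J\subset J_{\theta'}$. Lemma \ref{l:eig} gives $\lambda_n^\ep(\theta)\ge\alpha_n-C_n\ep^{2/3}$.

Given $\theta'$ and $j$ with $r_j\ge1$, the set $\{|\eta_j|<c\delta\}$ occupies a fraction $O(c)$ of the ball $B(\theta',\delta)$. For a small fixed $c$, some $\theta$ in this ball avoids all these sets. The indices with $r_j=0$ always lie in $J_{\theta'}$. So Lemma \ref{l:eig} gives $\beta_n^\ep\ge\ell_n(\theta')-C_n\ep^{2/3}$.

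It remains to identify the limit. Let $\mu_n(\theta)$ be the eigenvalues of $b$ on the subspace of $V_\theta$ where $v_j=0$ whenever $r_j\ge1$. They are continuous in $\theta$. To see this, multiply by $e^{\ii(\theta'-\theta)\cdot\psi}$, where $\psi-y$ is smooth and periodic and $\psi$ is constant on each bounded component of $F$. Also $\ell_n\le\mu_n$, with equality on a dense set, so $\beta_n=\max\mu_n$. Weak $H^1$ limits of elements of $V_{\theta_k}$, with $\theta_k\to\theta$, belong to $V_\theta$. Hence $\ell_n$ is lower semicontinuous and $\alpha_n$ is attained.

By the Fourier transform, $\Ah_\theta$ is the direct integral over $\xi$ of the operators with forms $b[v]+\sum_j|\xi|^2_{\ah_j}|v_j|^2$ on $V_\theta$. Their $n$-th eigenvalue is continuous in $\xi$ and lies in $[\ell_n(\theta),\mu_n(\theta)]$. Along a generic ray it increases from $\ell_n(\theta)$ to $\mu_n(\theta)$. Thus $\sigma(\Ah_\theta)=\bigcup_n[\ell_n(\theta),\mu_n(\theta)]$. For fixed $n$ all these intervals meet the interval $\mu_n(\square^*)$, so their union is $[\alpha_n,\beta_n]$.
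\end{proof}

For isolated soft inclusions the spectra converge at rate $\ep$ \cite{CKS}. This is not so in general. The reason is that a conical contact of two limit bands can open into a gap.

\begin{proposition}\label{p:23}
There are a layered medium in $\RR^2$ and a number $\mu$ such that $[\mu-c,\mu]\subset\bigcup_\theta\sigma(\Ah_\theta)$, whereas for small $\ep$
\[
\sigma(A_\ep)\cap(\mu-c\ep^{2/3},\mu-C\ep)=\emptyset .
\]
\end{proposition}

\begin{proof}
{\it The medium.} Let $F=\{y_2\in(\frac12,1)+\ZZ\}$ and $a_1=I$ on $F$. For $0<y_2<\frac12$ let $a_0={\rm diag}(1,q(y_1)(1+y_2))$. Let $\kappa_1<\kappa_2$ be the first two Dirichlet eigenvalues of $-((1+y_2)\phi')'$ on $(0,\frac12)$, and let $\phi$ be the first eigenfunction. The flux $p=(1+y_2)\phi'$ satisfies $(p^2+\kappa_1(1+y_2)\phi^2)'=\kappa_1\phi^2$, so $|p(0)|\neq|p(\frac12)|$.

Define $\kappa_1q=\mu-k^2$, where $k$ is periodic, $k=3\pi$ for $|y_1|<\frac16$, and $k=\frac{3\pi}2$ for $\frac16<|y_1|<\frac12$. We take $\mu$ so large that $\kappa_2\min q>\mu$. Write $t=\theta_1\in[-\pi,\pi]$. By separation of variables, the $\mu_n(\theta)$ not exceeding $\mu$ are Bloch eigenvalues of the Hill operator $-\partial_1^2+\kappa_1q$.

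At energy $\mu$, each of the two layers of $q$ has transfer matrix $-I$. So all solutions are periodic, with two zeros per period. By the standard theory of Hill's equation \cite{Ea}, the second and third bands touch at $\mu$, where the discriminant equals $2$ and has zero derivative. Hence
\[
\mu_2(\theta)\le\mu-c|t|,\qquad\mu_3(\theta)\ge\mu,\qquad\text{and}\qquad\mu_1<\mu_2=\mu_3=\mu<\mu_4\ \text{ at }t=0.
\]
In particular the range of $\mu_2$, which lies in the limit spectrum, contains some $[\mu-c,\mu]$.

At $t=0$ the first three eigenfunctions are $w_1$, $w_e=\psi_e\phi$ and $w_o=\psi_o\phi$. The first two are even in $y_1$ and the third is odd. Explicitly, $\psi_e=\cos3\pi y_1$ for $|y_1|<\frac16$, and $\psi_e=-2\cos\frac{3\pi}2(y_1-\frac12)$ for $\frac16<y_1<\frac56$. So $\kappa_1\int q\psi_e=\mu\int\psi_e=-2\mu/\pi\neq0$.

For $v\in H^1_{(0,\theta_2)}$ put $B_t[v]=(\ep^{-2}s+b)[e^{\ii ty_1}v]-\mu\|v\|^2$. The term linear in $t$ vanishes on pairs of functions with the same parity in $y_1$. Let $\chi(y_2)\in V_{(0,\theta_2)}$ equal $1$ on $[\frac12,1]$ and be affine on $[0,\frac12]$. Green's formula gives
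\[
B_0(w_o,\chi)=0,\qquad\Gamma:=B_0(w_e,\chi)=\big(p(\tfrac12)-e^{\ii\theta_2}p(0)\big)\int q\psi_e ,
\]
and $|\Gamma|\ge c$ for all $\theta_2$.

{\it The bound $\lambda_2^\ep\le\mu-c\ep^{2/3}$.} For $|t|\ge\ep^{2/3}$ this follows from $\lambda_2^\ep\le\mu_2$. For $|t|\le\ep^{2/3}$, take $\tau\in\CC$ with $|\tau|=c_1\ep^{2/3}$ and $\overline\tau\Gamma<0$. If $c_1$ is small and fixed, then for small $\ep$
\[
B_t[w_e+\tau\chi]\le-2|\tau\Gamma|+C|\tau|^2(1+\ep^{-2}t^2)+Ct^2\le-c\ep^{2/3}.
\]
Moreover $B_t[w_1]\le-c$ and $B_t(w_1,w_e+\tau\chi)=O(\ep^{2/3})$. So $B_t[v]\le-c\ep^{2/3}\|v\|^2$ on the span of these two functions.

{\it The bound $\lambda_3^\ep\ge\mu-C\ep$.} For $|t|\ge\ep^{1/2}$, apply Lemma \ref{l:eig} with $\theta'=\theta$, noting that $\ell_3(\theta)=\mu_3(\theta)$. For $|t|\le C_0\ep$, apply it with $\theta'=(0,\theta_2)$. Here $\ell_3(\theta')\ge\mu_2(\theta')=\mu$, because the two form domains differ by one dimension.

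Let $C_0\ep\le|t|\le\ep^{1/2}$. Write $v=v_0\chi+e+w$, where $v_0$ is the mean of $v$ on the stiff layer, $e$ is the extension by $\Ext$ of $v-v_0\chi$, and $w=0$ on $F$. Impose the two conditions $w\perp w_1,w_e$. Then $w=\gamma w_o+w'$, where $B_0(w_o,w')=0$ and $B_0[w']\ge c\|w'\|^2_{H^1}$. Using \eqref{c1} for the stiff energy, and with all norms in $H^1$, we get
\begin{multline*}
B_t[v]\ge c\big(\ep^{-2}t^2|v_0|^2+\ep^{-2}\|e\|^2+\|w'\|^2\big)\\
-C|\gamma|\big(|t||v_0|+|t|\|w'\|+\|e\|\big)-C\big(|v_0|+\|e\|\big)\big(|v_0|+\|e\|+\|w'\|\big).
\end{multline*}
For large $C_0$, Young's inequality bounds this below by $c(|v_0|^2+\|e\|^2)-C(t^2+\ep^2)|\gamma|^2$. Since $|\gamma|\le C(\|v\|_{L^2}+|v_0|+\|e\|)$, we obtain $B_t[v]\ge-C\ep\|v\|_{L^2}^2$ on a subspace of codimension two. The min-max principle gives the claim.
\end{proof}

\subsection{Bounded domains}\label{s:bdd}

Let $\Omega$ be bounded. Define
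\[
\Theta_*=\Big\{\theta:\sum_{j\in J_\theta}E_j=\RR^d\Big\},\qquad
\Lambda=\inf\Big\{Q_0[U]:U\in\U_0,\ \|U\|=1,\ \sum_{j:\,U_j\neq0}E_j\neq\RR^d\Big\}.
\]
The set $\Theta_*$ is finite, since each of its points annihilates one of finitely many lattices of full rank.

\begin{theorem}\label{t:bdd}
\begin{enumerate}[(a)]
\item If $\Omega$ is Lipschitz and strictly star-shaped, then
\begin{equation}\label{limset}
\limsup_{\ep\to0}\sigma(A_\ep)=[\Lambda,\infty)\cup\bigcup_{\theta\in\Theta_*}\sigma(\Ah_\theta).
\end{equation}
Moreover, $\Lambda=\min\sigma_{\rm ess}(\Ah_0)$, and every $\Ah_\theta$ has discrete spectrum below $\Lambda$.
\item If $\Omega$ is strictly convex and of class $C^1$, and all $r_j\ge1$, then \eqref{limset} is the Hausdorff limit of $\sigma(A_\ep)$.
\end{enumerate}
\end{theorem}

In the geometry of \cite{Co}, $\Theta_*$ is empty if there are one or two families of cylinders, and $\Theta_*=\{0\}$ if there are three. So the set \eqref{limset} is $[\Lambda,\infty)$ in the first case and $\sigma(\Ah_0)\cup[\Lambda,\infty)$ in the second. In both cases it is determined by the periodic two-scale limit alone.

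\begin{proof}[Proof of Theorem \ref{t:bdd}(a)]
{\it Step 1: if $\lambda>\inf\sigma_{\rm ess}(\Ah_\theta)$ for some $\theta$, then $\lambda\in\limsup\sigma(A_\ep)$.}
Let $\lambda_k(\ep)$ be the eigenvalues of $A_\ep$. The test functions \eqref{rec} and the min-max principle give $\limsup_{\ep\to0}\lambda_k(\ep)<\lambda$ for every $k$. Each $\lambda_k$ is continuous on $(0,1]$, because the coefficients are locally uniformly elliptic in $\ep$ and continuous in $L^1(\Omega)$. Given $\ep_0$, choose $k$ with $\lambda_k(\ep_0)>\lambda$. Then $\lambda_k(\ep)=\lambda$ for some $\ep<\ep_0$.

If $U$ is admissible in the definition of $\Lambda$, there is $\omega\ne0$ orthogonal to all $E_j$ with $U_j\neq0$. The functions $e^{\ii n\omega\cdot x}U$ have the same norm and energy as $U$, and tend weakly to zero. So $\inf\sigma_{\rm ess}(\Ah_0)\le\Lambda$. Together with Theorem \ref{t:qp}, this proves the inclusion $\supset$ in \eqref{limset}.

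{\it Step 2: every limit point $\lambda<\Lambda$ is an eigenvalue of $\Ah_\theta$ for some $\theta\in\Theta_*$.}
Let $A_\ep u_\ep=\lambda_\ep u_\ep$, with $\|u_\ep\|=1$ and $\lambda_\ep\to\lambda$ along a sequence. If a subsequence has a non-zero $\theta$-quasi-periodic limit for some $\theta\in\Theta_*$, the claim follows from Theorem \ref{t:qp}. Suppose that all these limits vanish. Consider the probability measures ${\rm d}\nu_\ep=(2\pi\ep)^{-d}\|\widetilde u_\ep(\theta)\|^2{\rm d}\theta$ on $\square^*$. The last assertion of Lemma \ref{l:liminf} gives
\begin{equation}\label{vanish}
\nu_\ep\{\dist(\cdot,\Theta_*)<R\ep\}\to0\qquad\text{for every }R .
\end{equation}

We localise in the quasi-momentum. Let $p$ be the centre of $\Omega$. Fix $t>1$, and $\delta>0$ such that $\overline{\Omega^{+\delta}}\subset p+t(\Omega-p)$. Take $0\ne g\in C_0^\infty(B(0,\delta))$ and put $g_\ep(\theta)=c_\ep\sum_zg(\ep z)e^{-\ii\theta\cdot z}$, normalised in $L^2(\square^*)$. Parseval's identity, applied to $(1-e^{\ii\theta_m})g_\ep$ for $m=1,\dots,d$, gives
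\begin{equation}\label{mom}
\int_{\square^*}|\theta|^2|g_\ep(\theta)|^2{\rm d}\theta\le C_\delta\ep^2 .
\end{equation}
For $\kappa\in\square^*$ define $v_\kappa$ by $\widetilde v_\kappa(\theta)=g_\ep(\theta-\kappa)\widetilde u_\ep(\theta)$. It is a linear combination of the translates $u_\ep(\cdot-\ep z)$ with $|\ep z|<\delta$, so it vanishes outside $\Omega^{+\delta}$. Put
\[
M_\kappa=\int\ep^{-2}|\theta-\kappa|^2|g_\ep(\theta-\kappa)|^2{\rm d}\nu_\ep(\theta).
\]
By \eqref{planch} and \eqref{mom},
\[
\int\|v_\kappa\|^2{\rm d}\kappa=1,\qquad\int\fa_\ep[v_\kappa]\,{\rm d}\kappa=\lambda_\ep,\qquad\int M_\kappa\,{\rm d}\kappa\le C_\delta .
\]
By \eqref{vanish} and \eqref{mom}, there are $n_\ep\to\infty$ such that the set $\{\dist(\kappa,\Theta_*)<n_\ep\ep\}$ contributes $o(1)$ to the first integral. Fix $\gamma>0$. Then there is $\kappa=\kappa_\ep$ outside this set for which $v_\kappa\neq0$ and
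\begin{equation}\label{good}
\fa_\ep[v_\kappa]+\gamma M_\kappa\le\big(\lambda+\gamma C_\delta+o(1)\big)\|v_\kappa\|^2 .
\end{equation}

Pass to a subsequence such that $\kappa_\ep=\theta+\ep\zeta_\ep\to\theta$ and, for each $j\in J_\theta$, the vector $P_j\zeta_\ep$ is either bounded or tends to infinity. Let $J$ be the set of $j\in J_\theta$ of the first kind, and $E=\sum_{j\in J}E_j$. The projection of $\zeta_\ep$ onto $E$ is bounded. If $E=\RR^d$, then $\theta\in\Theta_*$ and $\kappa_\ep-\theta=O(\ep)$, which is excluded. So $E\neq\RR^d$.

We subtract this projection from $\zeta_\ep$, and apply Lemma \ref{l:liminf} to a subsequence of $v_{\kappa_\ep}/\|v_{\kappa_\ep}\|$. By \eqref{good}, the second moments in $\xi$ of the corresponding $\|W_\ep(\xi)\|^2$ over the period are bounded. So no mass escapes to infinity, and the limit $U$ has norm one. It vanishes for $x\notin\overline{\Omega^{+\delta}}$, has $U_j=0$ for $j\notin J$, and satisfies $Q_\theta[U]\le\lambda+\gamma C_\delta$.

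The coefficients are real, so $|U|$ is periodic in $y$ and $Q_0[|U|]\le Q_\theta[U]$. After normalisation, $|U|(p+t(x-p),y)$ is admissible in the definition of $\Lambda$. Thus $\Lambda\le t^2(\lambda+\gamma C_\delta)$. Letting $\gamma\to0$ and then $t\to1$ contradicts $\lambda<\Lambda$. This proves \eqref{limset}.

{\it Step 3.} By Step 2 there are only countably many limit points below $\Lambda$. By Step 1, therefore, no $\Ah_\theta$ has essential spectrum below $\Lambda$.
\end{proof}

For part (b) we need the purely soft problem. For an open set $G$, let $B(G)$ be the operator generated by $b$ on
\[
\D(G)=\{u\in H^1_0(G):u=0\text{ on }F\},
\]
and put $\mu_*=\min\sigma(B(\RR^d))$.

\begin{lemma}\label{l:edge}
If $\Omega$ is any bounded $C^1$ domain and all $r_j\ge1$, then $[\mu_*,\infty)\subset\liminf\sigma(A_\ep)$.
\end{lemma}

\begin{proof}
Let $H$ be a ball, a half-space or $\RR^d$. We write $G_n\to H$ if every compact subset of $H$ is eventually contained in $G_n$, and every compact set disjoint from $\overline H$ is eventually disjoint from $G_n$. By Hardy's inequality, the elements of $\D(H)$ with compact support in $H$ are dense in $\D(H)$. It follows that $b$ on $\D(G_n)$ converges in Mosco's sense to $b$ on $\D(H)$. So does $\ep_n^{-2}s+b$ on $H^1_0(G_n)$ if $\ep_n\to0$. Indeed, a weak limit of functions with bounded energy is constant on each component of $F$, and these components have infinite volume.

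{\it Step 1: each $\lambda>\mu_*$ belongs to $\sigma(B(H))$, where $H$ is some half-space or $\RR^d$.}
By the above and Rellich's theorem, the eigenvalues of $B(G)$ for a ball $G$ depend continuously on its radius. Some compactly supported element of $\D(\RR^d)$ has Rayleigh quotient less than $\lambda$. Taking disjoint lattice translates of it, we see that each of these eigenvalues eventually drops below $\lambda$ as the radius grows. Hence $\lambda$ is an eigenvalue for a sequence of balls $G_n$ whose radii tend to infinity.

After lattice translations, the eigenfunctions satisfy $\|w_n\|_{L^2(\square+z)}\le\|w_n\|_{L^2(\square)}=1$ for all $z$. Along a subsequence $G_n\to H$, a half-space or $\RR^d$. By Caccioppoli's inequality we may assume that $w_n$ converges weakly in $H^1_{\rm loc}$ to some $w\ne0$. This limit is uniformly locally in $H^1$, vanishes on $F$ and outside $H$, and solves the eigenvalue equation in $H$.

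We finish with Shnol's argument. For $\chi=e^{-\gamma|y|}$ and $\phi\in\D(H)$,
\[
b(\chi w,\phi)-\lambda(\chi w,\phi)=\int a_0\nabla\chi\cdot\big(w\nabla\overline\phi-\overline\phi\nabla w\big).
\]
Taking $\phi=\chi w$ gives $\|\chi\nabla w\|\le C\|\chi w\|$. So the right-hand side is at most $C\gamma\|\chi w\|\,\|\phi\|_{H^1}$ in modulus. Letting $\gamma\to0$ shows that $\lambda\in\sigma(B(H))$.

{\it Step 2: for each such $H$ there are $z_\ep\in\ZZ^d$ with $\Omega/\ep-z_\ep\to H$ as $\ep\to0$.}
For $H=\RR^d$ this is clear. Let $H=\{y\cdot\nu>\sigma\}$, and suppose first that $\nu\cdot\ZZ^d$ is dense in $\RR$. Let $x^0$ minimise $x\cdot\nu$ on $\overline\Omega$. Then $(\Omega-x^0)/\ep\to\{y\cdot\nu>0\}$. For every $m$ there is $R_m$ such that each coset of $\ZZ^d$ contains a point $y$ with $|y|\le R_m$ and $|y\cdot\nu-\sigma|<1/m$. Choose $x^0/\ep-z_\ep$ to be such a point, with $m\to\infty$ sufficiently slowly. Since $d\ge2$, these $\nu$ are dense in the sphere, and a diagonal argument gives all other half-spaces.

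Mosco's theorem now gives $\sigma(B(H))\subset\liminf\sigma(A_\ep)$, and the latter set is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bdd}(b)]
By part (a), Theorem \ref{t:qp} and Lemma \ref{l:edge}, it suffices to show that $[\Lambda,\mu_*)\subset\sigma(\Ah_0)$.

For a unit vector $\omega$, let $Q^\omega$ be the restriction of $Q_0$ to those $U$ for which $U_j=0$ unless $E_j\perp\omega$. There are finitely many such restrictions, so $\Lambda$ is the bottom of the spectrum of $Q^\omega$ for some $\omega$. The unitarily equivalent forms $Q_0[e^{\ii n\omega\cdot x}\,\cdot\,]$ converge to $Q^\omega$ in Mosco's sense. Indeed, if $P_j\omega\neq0$, a bound on $\|P_j(\nabla+\ii n\omega)U^n_j\|$ forces $U_j^n\rightharpoonup0$, while the other terms of the form do not depend on $n$. Hence the spectrum of $Q^\omega$ lies in $\sigma(\Ah_0)$.

The form $Q^\omega$ involves no derivative in the direction $\omega$. So it is reduced by the functions supported in a cap $\Omega_\sigma=\Omega\cap\{x\cdot\omega>\sigma\}$. The bottom $m(\sigma)$ of the spectrum of this part therefore belongs to $\sigma(\Ah_0)$.

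Let $x\cdot\omega$ range over $(\sigma_-,\sigma_+)$ on $\Omega$, so that $m(\sigma_-)=\Lambda$. Let $\sigma<\sigma'<\sigma_+$ and $t=(\sigma_+-\sigma')/(\sigma_+-\sigma)$. The homothety of ratio $t$, centred at the point of $\overline\Omega$ where $x\cdot\omega=\sigma_+$, maps $\Omega_\sigma$ into $\Omega_{\sigma'}$. Thus $m(\sigma)\le m(\sigma')\le t^{-2}m(\sigma)$, and $m$ is continuous.

By strict convexity, the diameter $\delta$ of $\Omega_\sigma$ tends to zero as $\sigma\to\sigma_+$. If $U$ is supported in $\Omega_\sigma$, Poincar\'e's inequality along $E_j$ gives $\|U_j\|^2\le C\delta^2Q_0[U]$. Let $\chi_j\in V_0$ equal $1$ over $Y_j$ and $0$ on the rest of $F$. Then $U-\sum_jU_j\chi_j$ vanishes for $y\in F$, and $b[v]\ge\mu_*\|v\|^2$ for periodic $v$ vanishing on $F$. It follows that $\mu_*\|U\|^2\le(1+C\delta)Q_0[U]$. So $\lim_{\sigma\to\sigma_+}m(\sigma)\ge\mu_*$, and the range of $m$ contains $[\Lambda,\mu_*)$.
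\end{proof}

\begin{remark}
If all $r_j=d$, then $\Lambda=\mu_*$ does not depend on $\Omega$, and the dilation in Step 2 of part (a) is not needed. Part (a) then holds in every bounded Lipschitz domain, and part (b) in every bounded $C^1$ domain.
\end{remark}

\begin{remark}
The spatial operators of \cite[Section 5.1]{Co} are stated there to have compact resolvent. This is not so, since multiplication by $e^{\ii nx_2}$ preserves the energy on the fibres parallel to $e_1$. That statement is not used here.
\end{remark}

Finally, the half-line in \eqref{limset} can contain points that no limit operator accounts for.

\begin{proposition}\label{p:gap}
For every $F$ and $a_1$ there are a piecewise constant scalar $a_0$ and an interval $(\nu_1,\nu_2)$ such that, for every bounded Lipschitz domain $\Omega$,
\[
(\nu_1,\nu_2)\subset\limsup\sigma(A_\ep)\setminus\bigcup_\theta\sigma(\Ah_\theta).
\]
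\end{proposition}

\begin{proof}
Let $B$ be a ball with closure in $F_0\cap\square$, and let $(\nu_1,\phi)$ be its first Dirichlet eigenpair. Put $a_0=1$ on $B$ and $a_0=M$ on the rest of $F_0\cap\square$. Let $\nu_2$ be the infimum of $\int_B|\nabla v|^2+M\int_{\square\setminus B}|\nabla v|^2$ over unit vectors $v\in H^1(\square)$ with zero mean. As $M\to\infty$, $\nu_2$ tends to
\[
\min_{0\neq w\in H^1_0(B)}\frac{\int|\nabla w|^2}{\int|w|^2-|\int w|^2}.
\]
This exceeds $\nu_1$, because $\int\phi\neq0$. Fix $M$ with $\nu_2>\nu_1$. Since $\Lambda\le\nu_1$, Step 1 in the proof of Theorem \ref{t:bdd}(a), which does not use star-shapedness, gives $(\nu_1,\nu_2)\subset\limsup\sigma(A_\ep)$.

Every $U\in\U_\theta$ can be written as $U_-+U_+$, where $U_-=g(x)\phi(y)$ and $\int_\square U_+\,{\rm d}y=0$. Then $Q_\theta[U_-]=\nu_1\|U_-\|^2$ and $Q_\theta[U_+]\ge\nu_2\|U_+\|^2$. For $\lambda\in(\nu_1,\nu_2)$ and $U$ in the domain of $\Ah_\theta$,
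\[
{\rm Re}\big((\Ah_\theta-\lambda)U,U_+-U_-\big)\ge(\nu_2-\lambda)\|U_+\|^2+(\lambda-\nu_1)\|U_-\|^2 .
\]
Hence $\|(\Ah_\theta-\lambda)U\|\ge c\|U\|$, and $\lambda\notin\sigma(\Ah_\theta)$.
\end{proof}

\begin{remark}
We have not determined the largest class of domains for which \eqref{mainest} holds, nor whether \eqref{limset} can fail without star-shapedness. The example of Proposition \ref{p:23} uses layers and an anisotropic $a_0$. We do not know whether the exponent $2/3$ is attained for cylinders with scalar coefficients.
\end{remark}

\end{document}
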